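# A short proof of conformal scalar curvature compactness on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Tian and Wang proved a compactness theorem for conformally round metrics with nonnegative scalar curvature and uniformly integrable volume. We give a short elementary proof. Each conformal factor is the increasing limit of explicit polynomial averages, the first of which is constant. This one fact gives compactness, the uniform lower bound and the lower semicontinuous limit, in all dimensions at once. The proof also yields somewhat stronger convergence.

## 1. The theorem

Let $g_0$ be the round metric on the unit sphere $S^n\subset\mathbb R^{n+1}$, $n\ge3$. Integrals, norms, $\nabla$, $\Delta$ and the volume $|E|$ refer to $g_0$. Put
$$\omega=|S^n|,\qquad N=\frac{2n}{n-2},\qquad c=\frac{n(n-2)}4 .$$
The boundary area of a Borel set $E$ is its perimeter
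$$\operatorname{Per}(E)=\sup\Big\{\int_E\operatorname{div}X:\ X\text{ a smooth vector field},\ |X|\le1\Big\}.$$
When finite, this is the area of the reduced boundary, which is the quantity estimated in [ATW, §§5–6]. Remark 1 shows that the topological boundary cannot be used instead.

**Theorem.** *Let $V,\Lambda>0$ and $0<\alpha<1$. Let $g_j=e^{2f_j}g_0$ be smooth metrics such that*
$$\operatorname{Sc}_{g_j}\ge0,\qquad V^{-1}\le \operatorname{Vol}_{g_j}(S^n)\le V,\qquad \operatorname{Vol}_{g_j}(E)\le\Lambda|E|^\alpha\ \text{ for all measurable }E. \tag{H}$$
*Put $u_j=e^{(n-2)f_j/2}$. Then $u_j\ge b$ for a constant $b=b(n,V,\Lambda,\alpha)>0$. After passing to a subsequence, there is an everywhere defined, lower semicontinuous function $u_\infty:S^n\to[b,\infty]$ with the following properties, where $f_\infty=\frac2{n-2}\log u_\infty$ and $g_\infty=e^{2f_\infty}g_0$.*

**(a)** *$u_j\to u_\infty$ in $L^p$ for $1\le p\le N$, and strongly in $W^{1,q}$ for $1\le q<\frac{4n}{3n-2}$.*

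**(b)** *The $f_j$ are uniformly bounded below, $f_\infty:S^n\to(-\infty,\infty]$ is lower semicontinuous, and $f_j\to f_\infty$ in $L^p$ for $1\le p<\infty$.*

**(c)** *There are Borel sets $Z_j$ and numbers $C_j\searrow0$ such that*
$$\operatorname{Per}(Z_j)+|Z_j|\to0,\qquad \operatorname{Vol}_{g_j}(S^n\setminus Z_j)\to\operatorname{Vol}_{g_\infty}(S^n),$$
$$|f_j-f_\infty|^2\le C_j\quad\text{and}\quad|u_j-u_\infty|^2\le C_j\quad\text{on }S^n\setminus Z_j .$$

**(d)** *If also $\sup_j\int\operatorname{Sc}_{g_j}dV_{g_j}<\infty$, then $u_j\rightharpoonup u_\infty$ in $W^{1,2}$, and $g_\infty$ has weak positive scalar curvature in the sense of [ATW], that is,*
$$\int\big(\langle\nabla u_\infty,\nabla\varphi\rangle+c\,u_\infty\varphi\big)\ge0\qquad\text{for all }0\le\varphi\in W^{1,2}.$$

### Previous results

Allen, Tian and Wang [ATW, Theorems 1.1 and 1.3] studied this problem as the conformal case of the compactness conjecture of Gromov [G] and Sormani [S]. They proved the theorem above with three weaker conclusions:

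- the $W^{1,q}$ convergence is weak;
- the $L^p$ convergence of $u_j$ and $f_j$ is stated for $p<N$;
- the bound on $|u_j-u_\infty|$ in (c) requires the extra hypothesis of (d).

Thus the statement above contains both of their main theorems.

Theirs is the only earlier proof I know. It uses about thirty intermediate results. Compactness comes from the Rellich–Kondrachov theorem. Semicontinuity comes from three separate spherical mean arguments: for $u_j$ when $n\le4$, for $u_j^{2/(n-2)}$ when $n\ge5$, and for $f_j$. Positivity of the limit uses truncations, Sard's theorem, the strong maximum principle for weak supersolutions and Egorov's theorem. It is then transferred back to the sequence.

### What is new

The main contribution is the proof. The single chain of inequalities in Lemma 1 replaces all the arguments just listed. No elliptic theory is quoted in their place: we use no Harnack inequality, maximum principle, Green function, Sobolev embedding or compactness theorem for superharmonic functions. Strong convergence comes from estimating the gradient of $u_j-u_k$ rather than that of $u_j$. It also lets one construction of $Z_j$ serve for both theorems of [ATW].

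The ingredients are classical. The averages are the de la Vallée Poussin means, studied on spheres by Berens and Li [BL]. Identity (2) is known in approximation theory and can be read off from the multipliers in [YCX, §2]. Lemma 2 is an inequality of Gagliardo–Nirenberg type, proved with a bounded test function in the manner of Boccardo and Gallouët [BG]; compare [ATW, Proposition 2.4]. Obtaining semicontinuity from monotone averages is an old idea of potential theory, also used in [ATW]. Choosing $Z_j$ by the coarea formula follows Dong [D] and [ATW].

## 2. Two lemmas

For integers $m\ge0$ and $x,y\in S^n$, define
$$k_m(x,y)=\frac{(1+x\cdot y)^m}{\int(1+x\cdot z)^m\,dz},\qquad A_mv(x)=\int k_m(x,y)\,v(y)\,dy .$$
The denominator does not depend on $x$. So $k_m$ is nonnegative, symmetric, and has integral $1$ in each variable. For $0<\delta<1$, the mass of $k_m(x,\cdot)$ on $\{y:x\cdot y\le1-2\delta\}$ is at most
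$$\frac{\omega\,(2-2\delta)^m}{|\{z:x\cdot z\ge1-\delta\}|\,(2-\delta)^m},$$
which tends to $0$ as $m\to\infty$. Hence $A_mv\to v$ pointwise for continuous $v$.

Put
$$\lambda_m=m(m+n-1),\qquad a_m=\prod_{i>m}\Big(1+\frac c{\lambda_i}\Big)^{-1},\qquad T_m=a_mA_m .$$
Since $\sum_{i\ge1}1/\lambda_i<\infty$, we have $0<a_m\nearrow1$. The function $T_mv$ is a polynomial of degree at most $m$, and
$$\int T_mv=a_m\int v. \tag{1}$$

**Lemma 1.** *If $v$ is smooth and $\Delta v\le cv$, then at every point of $S^n$*
$$\frac{a_0}{\omega}\int v=T_0v\le T_1v\le T_2v\le\cdots\le v .$$

*Proof.* Fix $x$ and let $h(y)=1+x\cdot y$. Then $\Delta h=n(1-h)$ and $|\nabla h|^2=h(2-h)$. So for $m\ge1$,
$$\Delta (h^m)+\lambda_mh^m=m(n+2m-2)\,h^{m-1}.$$
Thus $\Delta_yk_m+\lambda_mk_m$ is a constant multiple of $k_{m-1}$. Integrating in $y$ shows that the constant is $\lambda_m$. Multiplying by $v(y)$ and integrating by parts gives
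$$\lambda_m\,(A_{m-1}v-A_mv)=A_m\Delta v. \tag{2}$$
The right side is at most $cA_mv$, so $A_{m-1}v\le(1+c/\lambda_m)A_mv$. This says that $T_{m-1}v\le T_mv$. Finally, $T_mv\to v$ pointwise. ∎

**Lemma 2.** *Let $1<p<\infty$ and $1\le q<\frac{2p}{p+1}$. Every smooth function $w$ on $S^n$ satisfies*
$$\|\nabla w\|_q^2\le C(n,p,q)\,\|w\|_p\,\|\Delta w\|_1 .$$

*Proof.* By homogeneity, assume $\|w\|_p=1$. Put $\beta=p(2-q)/q>1$ and $\phi(t)=\int_0^t(1+|s|)^{-\beta}ds$. Then $|\phi|\le1/(\beta-1)$, so
$$\int\frac{|\nabla w|^2}{(1+|w|)^\beta}=-\int\phi(w)\,\Delta w\le\frac{\|\Delta w\|_1}{\beta-1}.$$
Since $\frac1q=\frac12+\frac\beta{2p}$, Hölder's inequality gives
$$\|\nabla w\|_q^2\le\big\|1+|w|\big\|_p^\beta\int\frac{|\nabla w|^2}{(1+|w|)^\beta}\le\frac{(\omega^{1/p}+1)^\beta}{\beta-1}\,\|\Delta w\|_1 .\qquad∎$$

## 3. Proof of the theorem

The conformal change formulas are
$$dV_{g_j}=u_j^N\,dV_{g_0},\qquad \operatorname{Sc}_{g_j}=\tfrac{4(n-1)}{n-2}\,u_j^{1-N}(cu_j-\Delta u_j). \tag{3}$$
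Hence $\Delta u_j\le cu_j$, and Lemma 1 applies to every $u_j$. Also $u_j\le1+u_j^N$, so $\int u_j\le M:=\omega+V$.

**Step 1: the limit.** For fixed $m$, the polynomials $T_mu_j$ are nonnegative and have integral at most $M$. They therefore form a bounded sequence in a finite-dimensional space. Pass to a diagonal subsequence along which, for every $m$, they converge uniformly to a polynomial $P_m$.

We have $\int P_m\le M$, and $0\le P_0\le P_1\le\cdots$ by Lemma 1. Define, at every point,
$$u_\infty=\sup_mP_m .$$
As a supremum of continuous functions, $u_\infty$ is lower semicontinuous. By monotone convergence it is integrable and $P_m\to u_\infty$ in $L^1$.

Since $u_j\ge T_mu_j$, equation (1) gives $\|u_j-T_mu_j\|_1=(1-a_m)\int u_j$. Therefore
$$\limsup_{j\to\infty}\|u_j-u_\infty\|_1\le(1-a_m)M+\|P_m-u_\infty\|_1 .$$
Letting $m\to\infty$ shows that $u_j\to u_\infty$ in $L^1$.

**Step 2: the lower bound and (a).** Let $w$ be either $u_j$ or $u_j-u_k$, and put $E=\{|w|>1\}$, so that $|E|\le\|w\|_1$. Off $E$ we have $|w|^N\le|w|$, and on $E$ we have $|w|^N\le u_j^N+u_k^N$. By (H),
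$$\|w\|_N^N\le\|w\|_1+2\Lambda\|w\|_1^\alpha . \tag{4}$$

First take $w=u_j$. The left side of (4) is at least $V^{-1}$. So $\int u_j\ge\eta$, where $\eta>0$ solves $\eta+2\Lambda\eta^\alpha=V^{-1}$. Lemma 1 gives
$$u_j\ge T_0u_j\ge b:=a_0\eta/\omega .$$
This holds for every term of the original sequence. It also gives $u_\infty\ge P_0\ge b$ everywhere.

Next take $w=u_j-u_k$. By (4) and Step 1, $(u_j)$ is Cauchy in $L^N$. Because $\int\Delta u_j=0$, we have
$$\|\Delta u_j\|_1=2\int(\Delta u_j)_+\le2cM .$$
Lemma 2 with $p=N$ now gives
$$\|\nabla u_j-\nabla u_k\|_q^2\le 4cM\,C\,\|u_j-u_k\|_N\qquad\text{for }1\le q<\frac{2N}{N+1}=\frac{4n}{3n-2}.$$
So $(u_j)$ is also Cauchy in $W^{1,q}$. In both spaces the limit is $u_\infty$, by Step 1. This proves (a).

**Step 3: proof of (b).** The logarithm is continuous and increasing on $[b,\infty]$, so the lower bound and the semicontinuity pass to $f_j$ and $f_\infty$. For $p\ge1$ and $s\ge0$ we have $\log(1+s)\le p\log(1+s^{1/p})\le p\,s^{1/p}$. Since $u_j,u_\infty\ge b$, it follows that
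$$|f_j-f_\infty|\le\frac2{n-2}\log\Big(1+\frac{|u_j-u_\infty|}b\Big)\le2p\,\Big(\frac{|u_j-u_\infty|}b\Big)^{1/p}. \tag{5}$$
Raise this to the power $p$, integrate, and use Step 1.

**Step 4: proof of (c).** We use the easy half of the coarea formula [EG, Theorem 5.9]: for $0\le w\in W^{1,1}$,
$$\int_0^\infty\operatorname{Per}(\{w>t\})\,dt\le\int|\nabla w| . \tag{6}$$
(For completeness, put $F(t)=\int_{\{w\le t\}}|\nabla w|$. For $|X|\le1$ and $s>0$, integration by parts gives $\int\min\{1,(w-t)_+/s\}\operatorname{div}X\le(F(t+s)-F(t))/s$. Letting $s\downarrow0$ gives $\operatorname{Per}(\{w>t\})\le F'(t)$ for almost every $t$, and (6) follows because $F$ is nondecreasing.)

By (a) with $q=1$, we can choose $\varepsilon_j\searrow0$ with
$$\|u_j-u_\infty\|_1+\|\nabla u_j-\nabla u_\infty\|_1<\varepsilon_j^2 .$$
For $w_j=|u_j-u_\infty|$, inequality (6) and Fubini's theorem give
$$\int_0^\infty\Big(\operatorname{Per}(\{w_j>t\})+|\{w_j>t\}|\Big)\,dt<\varepsilon_j^2 .$$
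Hence for some $t_j\in(0,\varepsilon_j)$ the Borel set $Z_j=\{w_j>t_j\}$ satisfies $\operatorname{Per}(Z_j)+|Z_j|<\varepsilon_j$.

At every point outside $Z_j$ we have $|u_j-u_\infty|\le\varepsilon_j$, and so $|f_j-f_\infty|\le2\varepsilon_j/b$ by (5) with $p=1$. Take $C_j=(1+4b^{-2})\varepsilon_j^2$. Finally, $\operatorname{Vol}_{g_j}(Z_j)\le\Lambda\varepsilon_j^\alpha\to0$, so convergence in $L^N$ gives
$$\operatorname{Vol}_{g_j}(S^n\setminus Z_j)=\int u_j^N-\operatorname{Vol}_{g_j}(Z_j)\longrightarrow\int u_\infty^N=\operatorname{Vol}_{g_\infty}(S^n).$$

**Step 5: proof of (d).** By (3),
$$\int\operatorname{Sc}_{g_j}dV_{g_j}=\tfrac{4(n-1)}{n-2}\int\big(|\nabla u_j|^2+cu_j^2\big).$$
So $(u_j)$ is bounded in $W^{1,2}$. Since $u_j\to u_\infty$ in $L^2$, it follows that $u_\infty\in W^{1,2}$ and $u_j\rightharpoonup u_\infty$ in $W^{1,2}$. For $0\le\varphi\in W^{1,2}$, pass to the limit in
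$$\int\big(\langle\nabla u_j,\nabla\varphi\rangle+cu_j\varphi\big)=\int(cu_j-\Delta u_j)\,\varphi\ge0 .$$
This completes the proof. ∎

## 4. Remarks on the statement

These remarks are not used in the proof.

**Remark 1 (the topological boundary cannot be used).** Let $\{x_i\}_{i\ge1}$ be dense in $S^n$, and put
$$\ell_{ij}(y)=4-\log\big(1+\tfrac1j-x_i\cdot y\big),\qquad u_j=\sum_{i=1}^j2^{-i}\ell_{ij}.$$
Write $t=x_i\cdot y$ and $s=1+1/j$. Since $\ell_{ij}\ge4-\log3>8/3\ge(n-1)/c$,
$$\Delta\ell_{ij}=\frac{1-t^2}{(s-t)^2}-\frac{nt}{s-t}\le\frac{1-(n-1)t}{s-t}\le n-1\le c\,\ell_{ij}.$$
So the metrics $u_j^{4/(n-2)}g_0$ have nonnegative scalar curvature. The functions $u_j\ge1$ increase to $\sum_i2^{-i}(4-\log(1-x_i\cdot y))$, which lies in $L^{2N}$. By the Cauchy–Schwarz inequality, (H) holds with $\alpha=1/2$.

The limit is essentially unbounded on every nonempty open set. Hence any set $Z_j$ outside which $f_j-f_\infty$ is bounded must be dense, and its topological boundary contains $S^n\setminus Z_j$. If $|Z_j|<\omega$, this boundary has infinite $(n-1)$-dimensional measure.

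**Remark 2 (the pointwise limit is that of [ATW]).** Convergence in $L^1$ gives $P_m=T_mu_\infty$, so $u_\infty(x)=\lim_mA_mu_\infty(x)$ for every $x$. Therefore
$$u_\infty(x)=\operatorname*{ess\,liminf}_{y\to x}u_\infty(y).$$
Here "$\le$" follows from semicontinuity, and "$\ge$" holds because $u_\infty\ge0$ and $k_m(x,\cdot)$ concentrates at $x$. The same argument applies to the semicontinuous limits of ball averages used in [ATW]. The two constructions thus agree at every point.

## References

[ATW] B. Allen, W. Tian and C. Wang, *On the scalar curvature compactness conjecture in the conformal case*, arXiv:2406.03988 (2024). Numbering refers to the arXiv version.

[BG] L. Boccardo and T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989), 149–169.

[BL] H. Berens and L. Li, *On the de la Vallée Poussin means on the sphere*, Results Math. 24 (1993), 12–26.

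[D] C. Dong, *Stability of the positive mass theorem in dimension three*, arXiv:2211.06730 (2022).

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, revised edition, CRC Press, 2015.

[G] M. Gromov, *Plateau–Stein manifolds*, Cent. Eur. J. Math. 12 (2014), 923–951.

[S] C. Sormani, *Conjectures on convergence and scalar curvature*, in Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023, 645–722.

[YCX] R. Yang, F. Cao and J. Xiong, *The strong converse inequality for de la Vallée Poussin means on the sphere*, arXiv:1105.4062 (2011).
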